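\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Recovering a medium from the echoes\\ of one moving transducer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transducer travels periodically on a circle around an unknown medium,
emitting sound and recording the echo. We prove global uniqueness for
this nonlinear inverse problem, for a point transducer in the plane and
for an integrating line transducer in space. The sound speed need only
be bounded above and below, provided the scanning frequency avoids a set
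of Hausdorff dimension zero that depends on the medium. This set is
empty for smooth nontrapping speeds. For smooth potentials in the plane,
of any size, we prove a two-sided Lipschitz estimate from a record of
finite length.
\end{abstract}

\section{Introduction and Statement of Results}

The recovery of a function from its means over circles centered on a
circle entered imaging through ultrasound reflectivity tomography
\cite{Nor}. A transducer is carried around an object, sends out pulses,
and listens to what comes back. Two approximations turn this experiment
into a problem of integral geometry. The Born approximation discards
waves that have been scattered more than once. The start-stop
approximation, as it is called in radar \cite{CheBor}, treats the
transducer as motionless between emission and reception. The resulting
linear problem is well understood. Finch, Patch and Rakesh \cite{FPR} in
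odd dimensions, and Finch, Haltmeier and Rakesh \cite{FHR} in even
dimensions, found explicit inversion formulas and $L^2$ identities for
it. The latter paper was motivated by integrating line detectors, which
reduce a problem in space to problems in the plane when the sound speed
is constant.

Much less is known without the Born approximation. Rakesh and Uhlmann
\cite{RU} considered a potential in $\R^3$ probed by a stationary source
and receiver at the same, variable, point of a sphere. They proved that
two potentials with the same data agree if the angular derivatives of
their difference are controlled by the difference itself, and they
describe the general case as a long standing open question. Uniqueness
also holds for small or ordered potentials (see \cite{RU}), and certain
convex supports can be identified \cite{HZZZ}. For plane wave
backscattering there are generic and local results \cite{ER,Ste,SU}.
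These problems are hard because they are formally determined: the data
and the unknown depend on equally many variables. Global theorems for
formally determined problems with exterior sources, such as
\cite{RS,HLO,FK}, use receivers that surround the medium. Sensors moving
on a circle appear in \cite{FG}, where the aim is to estimate Green's
functions from ambient noise.

In this paper we drop both approximations. We find that a periodic
motion of the transducer, however slow, makes the nonlinear problem
uniquely solvable.

To state the results, let $n=2$ or $3$ and write $x'=(x_1,x_2)$ for
$x\in\R^n$. Let $S\subset\R^2$ be the unit circle, let
$p(\alpha)=(\cos\alpha,\sin\alpha)$, and let $B\subset\R^n$ be the ball
of radius $\rho<1$ about the origin. A \emph{medium} is a pair of real
bounded measurable functions $c,q$, with $\inf c>0$, such that $c=1$ and
$q=0$ outside $B$. A \emph{scan of frequency} $\Omega>0$ is a smooth
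nonconstant map $\gamma:\R\to S$ with period $2\pi/\Omega$ and speed
$|\gamma'|<1$. The main example is the uniform rotation
$\gamma(t)=p(\Omega t)$, $0<\Omega<1$, but a small oscillation is also a
scan. For a signal $F\in C_0^\infty(\R)$, let $u$ solve
\begin{equation}\label{wave}
 c^{-2}u_{tt}-\Delta u+qu=F(t)\,\delta(x'-\gamma(t)),\qquad
 u=0\ \text{ for } t\ll0,
\end{equation}
and let $u_0$ be the solution for $c=1$, $q=0$. The source is a point if
$n=2$ and a line if $n=3$. The \emph{echo} is
\[
 (\E F)(t)=
 \begin{cases}
 (u-u_0)(\gamma(t),t), & n=2,\\[2pt]
 \int_\R (u-u_0)(\gamma(t),x_3,t)\,dx_3, & n=3.
 \end{cases}
\]
The data is the operator $\E$. Its kernel depends on two variables, the
times of emission and of reception.

Let $R_0(k)$ be the outgoing resolvent $(-\Delta-k^2)^{-1}$, regarded as
an operator on $L^2(B)$, and put
\[
 V(k)=k^2(c^{-2}-1)-q,\qquad T(k)=(I-R_0(k)V(k))^{-1}.
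\]
Thus $T(k)$ takes an incident time-harmonic field to the total field in
$B$. It exists for all real $k\ne0$, by Rellich's lemma and unique
continuation \cite{CK}. We call $\Omega$ \emph{regular} for the medium if
there are $C$ and $M$ such that
\[
 \|T(j\Omega)\|\le Cj^M,\qquad j=1,2,\dots
\]
This rules out only very sharp resonances at the harmonics of the scan.

\begin{theorem}\label{thm:plane}
Let $n=2$ and $q=0$, and fix a scan whose frequency is regular for the
sound speeds $c_1$ and $c_2$. If $\E_{c_1}=\E_{c_2}$, then $c_1=c_2$
almost everywhere.
\end{theorem}

In space we use the geometry of \cite{FHR}. The line moves on a
cylinder, and between scans the object is turned about an axis
perpendicular to the line. Let $O_\vartheta$ denote rotation by
$\vartheta$ about the $x_1$-axis.

\begin{theorem}\label{thm:space}
Let $n=3$ and $q=0$, and fix a scan whose frequency is regular for $c_1$
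and $c_2$. If $\E_{c_1}=\E_{c_2}$, then
\begin{equation}\label{xray}
 \int_\R (c_1^{-2}-c_2^{-2})(x',x_3)\,dx_3=0
 \quad\text{for almost every }x'.
\end{equation}
If $\E_{c_1\circ O_\vartheta}=\E_{c_2\circ O_\vartheta}$ for infinitely
many $\vartheta\in[0,\pi)$, then $c_1=c_2$ almost everywhere.
\end{theorem}

So each scan determines an x-ray projection of $c^{-2}-1$ exactly, even
though the projected wave no longer satisfies a wave equation in the
plane. The next theorem shows how mild the regularity condition is.

\begin{theorem}\label{thm:regular}
For every medium, the frequencies $\Omega$ that are not regular form a
set of Hausdorff dimension zero. Every frequency is regular if $q=0$ and
$c$ is smooth and nontrapping, or if $n=2$ and $c=1$.
\end{theorem}

Our last result concerns stability and finite time. Let $n=2$, $c=1$,
$\gamma(t)=p(\Omega t)$, and let $q$ be smooth. We shall see that
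\[
 (\E_qF)(t)=\int_\R e_q(\Omega s,t-s)F(s)\,ds
\]
with a continuous function $e_q$. The value $e_q(\alpha,t)$ is the echo
heard a time $t$ after an impulse is emitted at $p(\alpha)$. Set
\[
 \|e\|_\tau^2=\int_0^{2\pi}\|e(\alpha,\cdot)\|^2_{H^{3/2}(0,\tau)}\,d\alpha .
\]

\begin{theorem}\label{thm:stable}
Let $0<\Omega<1$, and let $Q$ be a bounded subset of $C^\infty(\R^2)$
consisting of real functions supported in $\overline B$. There are
$\tau,C<\infty$ such that
\begin{equation}\label{lip}
 C^{-1}\|q_1-q_2\|_{L^2}\le\|e_{q_1}-e_{q_2}\|_\tau
 \le C\|q_1-q_2\|_{L^2},\qquad q_1,q_2\in Q .
\end{equation}
In particular, $q\mapsto e_q$ is injective on all real smooth potentials
supported in $\overline B$.
\end{theorem}

Estimate \eqref{lip} is a nonlinear counterpart of the $L^2$ identities
of \cite{FPR,FHR}.

We do not settle the stationary problem $\Omega=0$, nor the problem for
point transducers in $\R^3$. Theorems \ref{thm:plane} and
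\ref{thm:space} use the echo for all time, and they require $\Omega$ to
be regular for both speeds. The constants in Theorem \ref{thm:stable}
come from compactness, and we have no bound for them as $\Omega\to0$.

The proofs use the failure of Huygens' principle for the cylindrical
waves that the transducer emits. The receiver returns to each point of
its path once a period, so it samples the wave there on an arithmetic
progression. Sampling superposes the frequencies $k+j\Omega$. The
response has a logarithmic branch point at frequency zero and at no
other real frequency, so its logarithmic terms survive the
superposition. They turn out to determine the medium.

Several ingredients are known. Logarithmic expansions of planar
resolvents are developed in \cite{Vai,CD}. The passage from low
frequency data to moments of $c^{-2}$ goes back to Lavrentiev \cite{Lav}
and is akin to Calder\'on's argument \cite{Cal}. Polynomial resolvent
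bounds at most frequencies were proved by Lafontaine, Spence and Wunsch
\cite{LSW}; we give a short proof of the version we need. Theorem
\ref{thm:stable} uses Beylkin's analysis of generalized Radon transforms
\cite{Bey} and the familiar compactness-uniqueness argument.

Section 2 collects the facts about the resolvent and proves Theorem
\ref{thm:regular}. Section 3 treats sampling and proves Theorems
\ref{thm:plane} and \ref{thm:space}. Section 4 proves Theorem
\ref{thm:stable}.

\section{The Resolvent}

We write $\hat w(k)=\int e^{ikt}w(t)\,dt$ and take
$-\pi/2<\arg k<3\pi/2$. For $a\in S$ and $x\in B$ let
\[
 \Phi_a(x,k)=\tfrac i4H_0^{(1)}(k|x'-a|),\qquad G_a(k)=T(k)\Phi_a(k).
\]
With $r=|x-y|$, the kernel of $R_0$ is $\frac i4H_0^{(1)}(kr)$ if $n=2$
and $e^{ikr}/(4\pi r)$ if $n=3$. For $\im k>0$, the integral of the
second kernel over a vertical line is the first. In our sector,
\begin{equation}\label{hankel}
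 H_0^{(1)}(z)=e^{iz}\eta(z),\qquad |\eta^{(l)}(z)|\le C_l|z|^{-1/2-l}.
\end{equation}
Hence, for $|k|\ge1$ and $\im k\ge-1$,
\begin{equation}\label{free}
 \|R_0(k)\|_{L^2\to L^\infty}\le C|k|^{(n-3)/2},\qquad
 \|\Phi_a(k)\|_{L^\infty}\le Ce^{-(1-\rho)\im k}.
\end{equation}
Since $G_a=\Phi_a+R_0VG_a$, a bound on $T$ also bounds $G_a$ in
$L^\infty(B)$. Cauchy's estimate gives
\begin{equation}\label{deriv}
 \|\partial_k(R_0V)\|\le C|k|^2,\qquad |\re k|\ge2,\quad |\im k|\le\tfrac12 .
\end{equation}

The operator $H=c^2(-\Delta+q)$ is self-adjoint on $L^2(c^{-2}dx)$, and
its negative spectrum is finite. For $\im k>0$, the operator $R=TR_0$ is
the restriction to $B$ of $(H-k^2)^{-1}c^2$. It equals its transpose, and
\[
 R=R_0+R_0VR,\qquad T=I+RV .
\]
So $T$ is meromorphic in the upper half-plane, with finitely many poles,
all imaginary. It is also holomorphic near each real $k\neq0$. The
spectral theorem gives
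\begin{equation}\label{spec}
 \|T(k)\|\le C(1+|k|^2)(1+1/\im k)
\end{equation}
when $\im k>0$ and either $|\re k|\ge\Omega/2$ or $|k|$ is large.

\begin{pr}\label{pr:discs}
If $\Omega$ is regular, there are $\varepsilon,C,M>0$ such that, for each
integer $j\ne0$, $T$ is holomorphic with norm at most $C|j|^M$ on the
disc $|k-j\Omega|\le\varepsilon|j|^{-M}$.
\end{pr}

\begin{proof}
Complex conjugation shows that $\|T(-j\Omega)\|=\|T(j\Omega)\|$. For
large $|j|$, \eqref{deriv} and a Neumann series give
$\|T(k)\|\le2\|T(j\Omega)\|$ on a disc of radius comparable to
$\min(1,|j|^{-2}\|T(j\Omega)\|^{-1})$. The finitely many other $j$ are
covered by decreasing $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
For smooth nontrapping $c$ and $q=0$, the classical estimate
$\|R(k)\|\le C/k$, $k\ge1$, holds \cite{Vai}. For $n=2$ and $c=1$,
\eqref{free} shows that $T(k)\to I$ as $k\to\infty$. This proves the
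second assertion.

For the first, fix $l\ge1$ and consider $\Omega\in[1/l,l]$. Let $j$ be
large and let $k$ range over $I_j=[j/(2l),2lj]$. Schur's test gives
$\|\nabla R_0(k)\|\le Cj$. Let $\Pi$ project onto the Neumann
eigenfunctions of $B$ with eigenvalue at most $\Lambda^2$, so that
$\|(I-\Pi)f\|\le\Lambda^{-1}\|\nabla f\|$. If $\Lambda$ is a large enough
fixed multiple of $j^3$, then
\[
 \|(I-\Pi)R_0\|\,(1+\|V\|)\le\tfrac14,\qquad
 \operatorname{rank}\Pi\le Cj^{3n}.
\]
It follows that $\|(I-\Pi)R\|\le(1+\|R\|)/4$. By transposition the same
bound holds for $R(I-\Pi)$. Therefore
\begin{equation}\label{finite}
 \|R\|\le1+2\|\Pi R\Pi\| .
\end{equation}

As a function of $k^2$, each matrix entry of $\Pi R\Pi$ is the boundary
value of the Cauchy transform of a measure of total variation at most
$\|c\|_\infty^2$. By Kolmogorov's weak type inequality, its modulus
exceeds $\lambda$ on a set of measure at most $C/\lambda$. Summing over
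the entries and using \eqref{finite}, we find $M_0$, independent of $j$,
with
\begin{equation}\label{weak}
 |\{k\in I_j:\|T(k)\|>\lambda\}|\le Cj^{M_0}/\lambda,\qquad\lambda>0.
\end{equation}

Fix $M>0$ and let $Z_j=\{k\in[j/l,lj]:\|T(k)\|>j^M\}$. By \eqref{deriv},
the function $\|T(k)\|^{-1}$ has Lipschitz constant $Cj^2$ on $I_j$. So
$\|T\|>j^M/2$ on an interval of length comparable to $j^{-M-2}$ about
each point of $Z_j$. By \eqref{weak}, a disjoint family of such intervals
has at most $Cj^{M_0+2}$ members. Doubling the members of a maximal
family, we cover $Z_j$ by $Cj^{M_0+2}$ intervals of length $Cj^{-M-2}$.

If $\Omega$ is not regular, it lies in $j^{-1}Z_j$ for infinitely many
$j$. Such $\Omega$ therefore form a set of dimension at most
$(M_0+3)/(M+2)$. Let $M\to\infty$, and then take the union over integers
$l$.
\end{proof}

Near $k=0$ we treat $\log k$ as an independent variable $L$. Let $\A$
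consist of the finite sums
\[
 f(k,L)=\sum_l f_l(k,k^2L)\,L^l,
\]
where the $f_l$ are holomorphic near the origin of $\C^2$, with values
in $\C$ or in a Banach space. Such an $f$ is holomorphic on a connected
set $\{|k|<\varepsilon,\ |k^2L|<\varepsilon\}$. It is therefore
determined by its Taylor series $\sum_ik^iP_i(L)$, in which the $P_i$ are
polynomials. With $L=\log k$, this series is asymptotic to $f$ as
$k\to0$ along the positive imaginary axis. The polynomials in an
asymptotic series of this form are unique.

\begin{pr}\label{pr:low}
Suppose that $n=2$, or that $n=3$ and $q=0$. There are a nonzero scalar
$d\in\A$ and $L^\infty(B)$-valued $N_a\in\A$, real analytic in $a\in S$,
such that
\[
 d(k,\log k)\,G_a(k)=N_a(k,\log k)
\]
for small $k$ with $0\le\arg k\le\pi$. If $n=2$, then $d$ and $N_a$ are
even in $k$ for fixed $L$. If $n=3$, then $d=1$ and $N_a$ is affine in
$L$, the coefficient of $L$ being $-\frac1{2\pi}T(k)J_0(k|x'-a|)$.
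\end{pr}

\begin{proof}
We have
\begin{equation}\label{split}
 \tfrac i4H_0^{(1)}(kr)=A(k^2,r)-\tfrac1{2\pi}J_0(kr)\log k,
\end{equation}
where $A$ is entire in $k^2$ and has a logarithmic singularity at $r=0$.
If $n=3$, then $R_0V$ is entire in $k$ and vanishes at $0$. So $T$ is
holomorphic near $0$, and the claim follows from \eqref{split}.

Let $n=2$ and $\sigma=k^2L$. Since $J_0(kr)-1$ is divisible by $k^2$,
\[
 R_0V=K(k^2,\sigma)+LK_1,\qquad K_1f=\frac1{2\pi}\int_Bqf\,dx,
\]
where $K$ is entire with compact values. Choose $K_0$ of finite rank
with $\|K(0,0)-K_0\|<1/2$. Then $Z=I-K+K_0$ is invertible for small
$(k,\sigma)$, and
\[
 T=\bigl(I-Z^{-1}(K_0+LK_1)\bigr)^{-1}Z^{-1}.
\]
Put $d=\det(I-Z^{-1}(K_0+LK_1))$. By Cramer's rule, $d$ and $dT$ are
polynomials in $L$ with coefficients holomorphic in $(k^2,\sigma)$. Also
$d\ne0$, because $T(k)$ exists for small $k>0$. The identity
$dG_a=d\Phi_a+R_0V(dT)\Phi_a$ gives $N_a$.
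\end{proof}

\section{The Sound Speed}

Consider two media, each satisfying the hypothesis of Proposition
\ref{pr:low}, and mark the associated objects by the indices $1$ and
$2$. For $h\in L^2(B)$ and $\mu\in\{0,2\}$ define
\begin{equation}\label{g}
 g(b,a,k)=k^\mu\int_Bh\,G_b^1(k)\,G_a^2(k)\,dx,\qquad a,b\in S.
\end{equation}
For $F\in C_0^\infty(\R)$, define $w_F(b,t)$ by
\begin{equation}\label{w}
 \hat w_F(b,k)=\int_\R F(s)e^{iks}g(b,\gamma(s),k)\,ds,
 \qquad \im k\text{ large}.
\end{equation}

Differences of echoes have this form. To see this, let
\[
 \Psi_F(k)=\int_\R F(s)e^{iks}\Phi_{\gamma(s)}(k)\,ds,
\]
which is $\hat u_0$ restricted to $B$. Transforming \eqref{wave} gives
$\hat u=T\Psi_F$ in $B$. The scattered field at $b$, integrated in $x_3$
if $n=3$, thus has transform $\int_B\Phi_bVT\Psi_F\,dx$. If $T_1^t$
denotes the transpose of $T_1$, then
\[
 V_1T_1-V_2T_2=T_1^t(V_1-V_2)T_2 .
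\]
Consequently
\begin{equation}\label{diff}
 (\E_1F-\E_2F)(t)=w_F(\gamma(t),t)\qquad\text{when }V_1-V_2=k^\mu h .
\end{equation}
In Section 4 we shall need functions $h$ unrelated to $V_1-V_2$, so we
leave $h$ arbitrary. By Proposition \ref{pr:low}, for small $k$ we have
$g=N/d$ at $L=\log k$, where
\[
 N(b,a;k,L)=k^\mu\int_BhN_b^1N_a^2\,dx,\qquad d=d_1d_2 .
\]
The following proposition is the key to all of our uniqueness results.

\begin{pr}\label{pr:sample}
Let $\Omega$ be regular for both media. If $w_F(\gamma(t),t)=0$ for all
$F$ and $t$, then $N(b,a;k,L)/d(k,L)$ is independent of $L$, for all
$a,b\in S$.
\end{pr}

\begin{proof}
By \eqref{hankel}, the integral defining $\Psi_F$ has phase
$k(s+|x'-\gamma(s)|)$. The derivative of $s+|x'-\gamma(s)|$ is at least
$1-\max|\gamma'|>0$. Integration by parts shows that
$\|\Psi_F(k)\|_{L^\infty}$ decreases faster than every power of $|k|$ as
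$\re k\to\pm\infty$ in any horizontal strip. Now
\begin{equation}\label{wform}
 \hat w_F(b,k)=k^\mu\int_Bh\,G_b^1\,T_2\Psi_F\,dx .
\end{equation}
By \eqref{free} and \eqref{spec}, this is holomorphic and rapidly
decreasing in horizontal strips high in the upper half-plane. So
$e^{i\nu t}w_F(b,t)$ is a Schwartz function of $t$ when $\im\nu$ is large.

Fix $t_0$ and put $b=\gamma(t_0)$. By hypothesis, $w_F(b,t)$ vanishes at
$t=t_0+2\pi l/\Omega$ for every integer $l$. Poisson's summation formula
gives
\begin{equation}\label{poisson}
 \hat w_F(b,\nu)=-\sum_{j\ne0}e^{-ij\Omega t_0}\,\hat w_F(b,\nu+j\Omega).
\end{equation}
By \eqref{spec}, the series converges locally uniformly for
$|\re\nu|<\Omega/2$, $\im\nu>0$. The identity extends to this half-strip
by analytic continuation.

We claim that the right side has an asymptotic expansion in pure powers
of $\nu$ as $\nu=i\delta\to0$. Let $f_j(\nu)=\hat w_F(b,\nu+j\Omega)$,
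and let $r_j=\varepsilon|j|^{-M}\le1$ be radii for which Proposition
\ref{pr:discs} holds for both media. By that proposition, \eqref{spec}
and \eqref{wform}, there is a rapidly decreasing sequence $m_j$ with
\[
 |f_j(\nu)|\le m_j\quad(|\nu|\le r_j),\qquad
 |f_j(i\delta)|\le m_j\delta^{-2}\quad(0<\delta\le1).
\]
The Taylor coefficients of $f_j$ satisfy $|f_{j,l}|\le m_jr_j^{-l}$. For
each integer $J\ge1$ it follows that
\[
 \Bigl|f_j(i\delta)-\sum_{l<J}f_{j,l}(i\delta)^l\Bigr|
 \le C_J\,m_j\,r_j^{-J-2}\,\delta^J,\qquad 0<\delta\le1.
\]
Indeed, for $\delta\le r_j/2$ we sum the tail of the Taylor series. For
$\delta>r_j/2$ each term on the left obeys the bound separately. Since
$\sum_jm_jr_j^{-J-2}<\infty$ for every $J$, the claim follows.

Thus $\hat w_F(b,k)$ is asymptotic, along the positive imaginary axis,
to a formal power series $\varphi_F(k)$. Multiply \eqref{w} by $d$ and
compare asymptotic series. We obtain
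\[
 \int_\R F(s)e^{iks}N(b,\gamma(s);k,L)\,ds=\varphi_F(k)\,d(k,L)
\]
as formal series in $k$ with coefficients polynomial in $L$. Choose
$L_0$ with $d(\cdot,L_0)\not\equiv0$, and set
\[
 W(b,a)=N(b,a;k,L)\,d(k,L_0)-N(b,a;k,L_0)\,d(k,L)\in\A .
\]
Then $\int F(s)e^{iks}W(b,\gamma(s))\,ds=0$ for every $F$. If the series
$W(b,\gamma(s))$ were not zero for all $s$, its lowest nonzero
coefficient would be a continuous function of $s$ annihilating every
$F$, which is impossible. Since $t_0$ was arbitrary, $W(b,a)=0$ for all
$a,b$ in the arc $\gamma(\R)$. By analyticity this holds for all
$a,b\in S$.
\end{proof}

In the plane, the absence of logarithms forces $g$ to vanish.

\begin{pr}\label{pr:liouville}
If $n=2$, the hypotheses of Proposition \ref{pr:sample} imply that
$g\equiv0$.
\end{pr}

\begin{proof}
Fix $a,b\in S$. Near $0$ we have $g(k)=N(k,L_0)/d(k,L_0)$, an even
meromorphic function. As $g$ is analytic on each open real half-axis,
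$g(-k)=g(k)$ for all real $k\ne0$. We may therefore extend $g$ evenly
from the upper half-plane to a meromorphic function on $\C$. It has
finitely many poles.

By \eqref{free} and \eqref{spec}, there is an $M$ such that
$|g(k)|\le C|k|^M(1+|\im k|^{-2})$ for large $|k|$. For large real $x$,
apply the maximum principle to $((k-x)^2-1)^2g(k)$ on $|k-x|\le1$, and
likewise at $-x$. On the boundary, $|(k-x)^2-1|=2|\im k|$, so $g$ is
polynomially bounded near the real axis too. Hence $g$ is rational. But
$g(i\kappa)$ decays exponentially as $\kappa\to\infty$, again by
\eqref{free} and \eqref{spec}. So $g=0$.
\end{proof}

Write $z=x_1+ix_2=|x'|e^{i\theta}$ and $v_m=J_m(k|x'|)e^{im\theta}$. The
addition theorem for Bessel functions says that, on $B$,
\begin{equation}\label{graf}
 \begin{aligned}
 \Phi_{p(\alpha)}&=\tfrac i4\sum_mH_m^{(1)}(k)\,v_m\,e^{-im\alpha},\\
 J_0(k|x'-p(\alpha)|)&=\sum_mJ_m(k)\,v_m\,e^{-im\alpha}.
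 \end{aligned}
\end{equation}
The Hankel functions have no positive zeros. Taking Fourier coefficients
in $a$ and $b$, we see that $g\equiv0$ implies
\begin{equation}\label{prod}
 \int_Bh\,(T_1v_m)(T_2v_l)\,dx=0
\end{equation}
for all integers $m,l$ and all $k>0$.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Take $h=c_1^{-2}-c_2^{-2}$ and $\mu=2$. By \eqref{diff} and Proposition
\ref{pr:liouville}, \eqref{prod} holds. As $k\to0$ we have
$T_j(k)\to I$, because $\|R_0V_j\|=O(k^2|\log k|)$. For $m\ge0$, the
functions $k^{-m}v_m$ and $k^{-m}v_{-m}$ tend uniformly to nonzero
multiples of $z^m$ and $\bar z^m$. Therefore
\begin{equation}\label{moments}
 \int_Bh\,z^m\bar z^l\,dx=0,\qquad m,l\ge0,
\end{equation}
and $h=0$ by the Weierstrass theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Take the same $h$ and $\mu$. Now $d=1$ and $N$ is quadratic in $L$. By
Proposition \ref{pr:sample} the coefficient of $L^2$ vanishes, that is,
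\[
 \int_Bh\,\bigl(T_1J_0(k|x'-b|)\bigr)\bigl(T_2J_0(k|x'-a|)\bigr)\,dx=0
\]
for small $k$ and all $a,b\in S$. Since $J_m(k)\ne0$ for small $k>0$,
the second formula in \eqref{graf} gives \eqref{prod} for such $k$.
Letting $k\to0$ yields \eqref{moments} as before, and this is equivalent
to \eqref{xray}.

Regularity is unchanged when the medium is rotated. Under the last
hypothesis of the theorem, the Fourier transform of $h$ therefore
vanishes on infinitely many planes through the origin. Each homogeneous
term of its Taylor series is then divisible by infinitely many pairwise
nonproportional linear forms, and so is zero. The transform is entire,
whence $h=0$.
\end{proof}

\section{Stability in Finite Time}

In this section $n=2$, $c=1$ and $\gamma(t)=p(\Omega t)$ with
$0<\Omega<1$. Let $D$ be the open unit disc.

We use Hadamard's description of the causal fundamental solution
$\Gamma_q(x,a,t)$ of $\partial_t^2-\Delta+q$ with pole at $(a,0)$; see
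\cite[Section 17.4]{Hor}. It vanishes for $t<|x-a|$, and inside the cone
\begin{equation}\label{had}
 \Gamma_q(x,a,t)=\frac{U_q(x,a,t)}{2\pi\sqrt{t^2-|x-a|^2}} .
\end{equation}
Here $U_q$ is smooth on $t\ge|x-a|>0$ and equals $1$ when $t=|x-a|$. The
construction also shows that $q\mapsto U_q$ is continuous in the
$C^\infty$ topologies. Indeed, the coefficients of the parametrix are
iterated integrals, along segments, of products of derivatives of $q$.
The remainder is supported in the cone, and energy estimates control any
prescribed number of its derivatives once enough terms are taken.

Given $\alpha$, $t$ and $x\in D$, put
\[
 a=p(\alpha),\quad b=p(\alpha+\Omega t),\quad r=|x-a|,\quad r'=|x-b|.
\]
The function $t-r-r'$ has $t$-derivative at least $1-\Omega$. It has a
unique zero $t=\phi(\alpha,x)$, and $\phi$ is smooth with values in
$(0,4)$. In the convolution
\[
 \int_r^{t-r'}\Gamma_{q_1}(x,b,t-s)\,\Gamma_{q_2}(x,a,s)\,ds
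\]
substitute \eqref{had} and $s=r+\lambda(t-r-r')$. For $t>\phi$ the result
is
\[
 \kappa(\alpha,t,x)=\frac1{4\pi^2}\int_0^1
 \frac{U_{q_1}(x,b,t-s)\,U_{q_2}(x,a,s)}
 {\sqrt{\lambda(1-\lambda)}\,\sqrt{(s+r)(t-s+r')}}\,d\lambda .
\]
This function is smooth on $t\ge\phi$ and depends continuously on
$q_1,q_2$. Its value at $t=\phi$ is $\kappa_0=1/(8\pi\sqrt{rr'})$,
whatever the potentials. For $h\in L^2(B)$, define the continuous function
\[
 (\K h)(\alpha,t)=\int_{\phi(\alpha,x)<t}h(x)\,\kappa(\alpha,t,x)\,dx .
\]
Since $G_a^j$ is the transform of $\Gamma_{q_j}(\cdot,a,t)$, formulas
\eqref{g} and \eqref{w} with $\mu=0$ give
\begin{equation}\label{kernel}
 w_F(\gamma(t),t)=\int_\R(\K h)(\Omega s,t-s)F(s)\,ds .
\end{equation}
Taking one potential to be zero in \eqref{diff}, we see that $\E_q$ has
a continuous kernel $e_q$, as asserted in the introduction. In general,
\begin{equation}\label{ediff}
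 e_{q_1}-e_{q_2}=\K(q_2-q_1).
\end{equation}

The level curves of $\phi(\alpha,\cdot)$ are arcs of ellipses, which
take the place of the circles of the stationary problem. They satisfy
the usual nondegeneracy conditions at every speed below that of sound.

\begin{pr}\label{pr:bolker}
For each $\alpha$, the map $x\mapsto(\phi,\partial_\alpha\phi)$ is
injective on $D$ and has nonzero Jacobian.
\end{pr}

\begin{proof}
At $t=\phi(\alpha,x)$ let $\omega_a=(x-a)/r$, $\omega_b=(x-b)/r'$, and
\[
 s_a=\omega_a\cdot p'(\alpha),\qquad s_b=\omega_b\cdot p'(\alpha+\Omega t).
\]
Implicit differentiation gives
\begin{equation}\label{doppler}
 \nabla_x\phi=\frac{\omega_a+\omega_b}{1+\Omega s_b},\qquad
 1+\Omega\,\partial_\alpha\phi=\frac{1-\Omega s_a}{1+\Omega s_b}.
\end{equation}
Fix a value $t$ of $\phi$. Since $0<\Omega t<4$, the points $a$ and $b$
are distinct. The level set $\{x\in D:\phi=t\}$ lies on the ellipse
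$r+r'=t$ with foci $a,b$. A shortest arc of $S$ joining $a$ to $b$ has
length at most $\Omega t<t$. So this arc and its convex hull lie strictly
inside the ellipse. The level set therefore lies in one of the two open
halves into which the line $ab$ divides the ellipse. In particular,
$\omega_a+\omega_b\ne0$ there.

As $x$ runs counterclockwise along this half, $\omega_a$ turns
counterclockwise through an open semicircle, with nonzero angular
velocity. For $x\in D$ it also lies in the open semicircle
$\omega_a\cdot p(\alpha)<0$. The two semicircles meet in a single arc, on
which $s_a$ has negative derivative. The same holds for $s_b$. Thus $s_a$
and $s_b$ both decrease strictly along the whole level set, with nonzero
derivatives. By \eqref{doppler}, $\partial_\alpha\phi$ increases
strictly along it, with nonzero derivative. As $\nabla_x\phi\ne0$, both
assertions follow.
\end{proof}

Fix a smooth function $\psi$ that vanishes near $0$ and equals $1$ on
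$[1,\infty)$. For a smooth weight $w(\alpha,x)$, periodic in $\alpha$ and
defined for $x\in D$, set
\[
 (\F_wh)(\alpha,k)=\psi(k)\,k^{1/2}\int_Be^{ik\phi(\alpha,x)}
 w(\alpha,x)h(x)\,dx,\qquad k>0.
\]

\begin{pr}\label{pr:fio}
The operator $\F_w$ is bounded from $L^2(B)$ to $L^2(d\alpha\,dk)$,
uniformly for $w$ in bounded subsets of $C^\infty$. If $w>0$, then
\begin{equation}\label{garding}
 \|h\|_{L^2}\le C\|\F_wh\|_{L^2}+C\|h\|_{H^{-1/2}(\R^2)} .
\end{equation}
\end{pr}

\begin{proof}
We follow \cite{Bey}. Cut $w$ off in $x$ outside a neighborhood of
$\overline B$. The kernel of $\F_w^*\F_w$ is
\[
 \int_0^{2\pi}\!\!\int_0^\infty e^{ik(\phi(\alpha,y)-\phi(\alpha,x))}
 |\psi(k)|^2\,\overline{w(\alpha,x)}\,w(\alpha,y)\,k\,dk\,d\alpha .
\]
For $x\ne y$ the phase has no critical point in $(\alpha,k)$, by
Proposition \ref{pr:bolker}, so the kernel is smooth. Near the diagonal,
write $\phi(\alpha,y)-\phi(\alpha,x)=(y-x)\cdot\zeta(\alpha,x,y)$ with
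$\zeta(\alpha,x,x)=\nabla_x\phi$. The Jacobian condition makes
$(\alpha,k)\mapsto k\zeta$ a finite covering of $\R^2\setminus\{0\}$.
This change of variables exhibits a pseudodifferential operator of order
zero. Its principal symbol is the sum over the sheets of
\[
 (2\pi)^2|w|^2\big/|\det(\nabla_x\phi,\partial_\alpha\nabla_x\phi)| .
\]
Its amplitude and its smooth remainder are bounded in terms of the
derivatives of $w$. The $L^2$ boundedness theorem and G\aa rding's
inequality complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $\chi\in C_0^\infty(\R)$ be real and equal to $1$ near all values
that $\phi$ takes for $x\in\overline B$. Put
$\kappa_1=\partial_t\kappa|_{t=\phi}$. Three integrations by parts in $t$
give, for $k\ge1$,
\begin{equation}\label{expand}
 k^{3/2}\,\widehat{\chi\K h}(\alpha,k)
 =i\F_{\kappa_0}h-k^{-1}\F_{\kappa_1}h+O(k^{-3/2})\|h\|_{L^2},
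\end{equation}
uniformly for $q_1,q_2\in Q$. For $|k|\le1$ the transform is
$O(\|h\|_{L^2})$, and for real $h$ the negative frequencies are obtained
by conjugation. Choosing $\chi=1$ on $[0,\tau]$ as well, we obtain the
upper bound in \eqref{lip}, for any $\tau$, from \eqref{ediff} and
Proposition \ref{pr:fio}.

Suppose that the lower bound fails for all $\tau$ and $C$. Then there
are pairs $q_1^\nu\ne q_2^\nu$ in $Q$, with associated operators
$\K_\nu$, such that
\[
 h_\nu=\frac{q_2^\nu-q_1^\nu}{\|q_2^\nu-q_1^\nu\|_{L^2}}
 \quad\text{satisfies}\quad \|\K_\nu h_\nu\|_\nu\to0
 \quad(\nu\to\infty).
\]
Passing to a subsequence, we may assume that $q_j^\nu\to q_j$ in
$C^\infty$ and $h_\nu\to h$ weakly in $L^2(B)$. Let $\K$ be the operator
for the pair $q_1,q_2$. Then $\K_\nu h_\nu\to\K h$ pointwise and locally
boundedly, so $\K h=0$ for all $\alpha$ and $t$.

By Theorem \ref{thm:regular}, $\Omega$ is regular for $q_1$ and $q_2$.
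So \eqref{kernel} and Proposition \ref{pr:liouville} give \eqref{prod}.
A plane wave is a uniform limit on $B$ of linear combinations of the
$v_m$. Hence
\[
 \int_Bh\,(T_1e^{ik\omega\cdot x})(T_2e^{-ik\omega'\cdot x})\,dx=0
\]
for all unit vectors $\omega,\omega'$ and all $k>0$. Fix $\xi\in\R^2$ and
let $k\to\infty$ with $k(\omega-\omega')=\xi$. By \eqref{free}, each
total field differs from its incident plane wave by $O(k^{-1/2})$ in
$L^\infty(B)$. So $\int he^{i\xi\cdot x}dx=0$, and $h=0$.

Thus $h_\nu\to0$ weakly in $L^2(B)$, and strongly in $H^{-1/2}$. Use
\eqref{expand} with $\chi$ supported in $(0,5)$. Its left side, applied
to $\K_\nu h_\nu$, tends to $0$ in $L^2$. For any $k_0\ge1$, its last two
terms have norm at most $C/k_0$ on $k\ge k_0$, uniformly in $\nu$. On
$k\le k_0$ we have $\F_{\kappa_0}h_\nu\to0$ in $L^2$ by dominated
convergence. Hence $\limsup_\nu\|\F_{\kappa_0}h_\nu\|\le C/k_0$ for every
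$k_0$, so $\F_{\kappa_0}h_\nu\to0$. Since $\kappa_0>0$ and
$\|h_\nu\|_{L^2}=1$, this contradicts \eqref{garding}.
\end{proof}

\end{document}
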